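\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Lem}{Lemma}
\newtheorem{Theo}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title[The exponential sum over squarefree integers]{Sharp minor arc bounds for
the exponential sum over squarefree integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An asymptotic formula for the number $r_\nu(N)$ of ways to write $N$ as a sum of
$\nu$ squarefree integers goes back to Evelyn and Linfoot \cite{EL}, and its
error term was reduced by Mirsky \cite{Mirsky}. Later progress has come from the
circle method, that is, from estimates for
\[
S(\alpha)=\sum_{n\leq N}\mu^2(n)e(\alpha n).
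\]
For $1\leq Q\leq N^{1/2}$, let the minor arcs $\mathfrak{m}(Q)$ consist of those
$\alpha$ for which $\|q\alpha\|>Q/N$ for all integers $1\leq q\leq Q$.
Br\"udern and Perelli \cite{BP} supplemented the mean value estimates of
Br\"udern, Granville, Perelli, Vaughan and Wooley \cite{BGPVW} by the bound
$S(\alpha)\ll N^{1+\eps}Q^{-1}$ on $\mathfrak{m}(Q)$, for $Q\leq N^{3/7}$.
Schlage-Puchta \cite{SP} and Tolev \cite{Tolev} extended it to $Q\leq N^{1/2}$,
which under the generalized Riemann hypothesis gives the error term
$O(N^{5/4+\eps})$ for $r_3(N)$. Recently Robles, Zaharescu and Zeindler
\cite{RZZ} replaced the factor $N^\eps$ in the minor arc bound by $(\log N)^5$.
Here we remove this factor altogether, except when $Q$ is within an arbitrarily
small power of $\log N$ of $N^{1/2}$. Throughout, $N\geq 3$, and implied
constants may depend on $\eps>0$ wherever $\eps$ occurs.

\begin{Theo}\label{thm:minor}
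For $1\leq Q\leq N^{1/2}$ and $\alpha\in\mathfrak{m}(Q)$ we have
\[
S(\alpha)\ll NQ^{-1}+N^{1/2}(\log N)^\eps.
\]
If $N\geq N_0(\eps)$ and $1\leq Q\leq N^{1/2}(\log N)^{-\eps}$, then
\[
\sup_{\alpha\in\mathfrak{m}(Q)}|S(\alpha)|\asymp NQ^{-1}.
\]
\end{Theo}

We deduce this from an estimate in terms of a rational approximation
\begin{equation}\label{eq:approx}
|q\alpha-a|\leq q^{-1},\qquad q\geq 1,\qquad (a,q)=1.
\end{equation}
Under this assumption, \cite[Theorem~3]{SP} gives $S(\alpha)\ll(N/q+q)N^\eps$,
and \cite[Theorem~1.1]{RZZ} gives $S(\alpha)\ll(N/q+q)(\log N)^5$.

\begin{Theo}\label{thm:main}
If \eqref{eq:approx} holds, then
\[
S(\alpha)\ll Nq^{-1}+q+N^{1/2}(\log N)^\eps.
\]
\end{Theo}

The last term matters only if $q$ is within a factor $(\log N)^\eps$ of
$N^{1/2}$. Even there it can be dropped for all but very few $q$.

\begin{Theo}\label{thm:except}
There are an absolute constant $C$ and a set $\cE$ of positive integers, with
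$O((\log X)^C)$ elements up to $X$, such that
\begin{equation}\label{eq:clean}
S(\alpha)\ll Nq^{-1}+q
\end{equation}
for all $N$, whenever \eqref{eq:approx} holds with $q\notin\cE$. The implied
constant is absolute.
\end{Theo}

We do not prove \eqref{eq:clean} for every $q$. At the end of the note we show
that it would follow from a weak effective form of Mordell's conjecture.

As in \cite{SP}, the task is to count the $d$ for which $d^2$ and
$\|\alpha d^2\|$ are both small. This means counting squares in a progression of
rank two whose generators may be enormous compared with its length. For short
progressions we use the following bound, which does not depend on the generators
at all.

\begin{Theo}\label{thm:squares}
Let $u,v$ be integers and $A\geq B\geq 1$. Then the set
\[
\{ux+vy:\ x,y\in\Z,\ |x|\leq A,\ |y|\leq B\}
\]
contains $O(A^{3/5+\eps}B^{2/5})$ squares, uniformly in $u$ and $v$.
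\end{Theo}

For $A=B$ the exponent is best possible, as $u=1$, $v=[A]$ shows. The exponent
$3/5$ is the one obtained by Bombieri and Zannier \cite{BZ} for ordinary
arithmetic progressions, improving on Bombieri, Granville and Pintz \cite{BGP}.
We show that a high moment version of Heath-Brown's square sieve \cite{HB}
either proves the theorem or confines the squares to few parallel lines. In the
second case the method of \cite{BGP,BZ} can be applied to all these lines at
once. The usual square sieve was applied to $S(\alpha)$ in \cite{Tolev,RZZ}.
For long progressions we need to save a power of the length. Here we borrow the
idea of Baier, Corrigan, Lynch and Zhao \cite{BCLZ} of double counting with an
auxiliary square. Their estimate loses a factor $N^\eps$, which we avoid by
means of Lemma~\ref{lem:cong}.

We shall use the following known facts. A convex region of area $F$, symmetric
about the origin, contains $O(1+F/\Delta)$ pairwise linearly independent vectors
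of a plane lattice of determinant $\Delta$. If $(s,r)=1$ and
$|r\theta-s|\leq r^{-1}$, then
\begin{align}
\sum_{d\leq X}e(\theta d^2)&\ll X^{1+\eps}\big(r^{-1}+X^{-1}+rX^{-2}\big)^{1/2},
\label{eq:weyl}\\
\sum_{p\leq X}(\log p)e(\theta p^2)&\ll
X^{1+\eps}\big(r^{-1}+X^{-1/2}+rX^{-2}\big)^{1/4},\label{eq:ghosh}
\end{align}
by Weyl's inequality and a theorem of Ghosh \cite{Ghosh}, respectively. Finally,
let $f\in\Z[X]$ have degree between $3$ and $6$, coefficients of modulus at most
$Z$, and only simple rational roots. The Jacobian of $Y^2=f(X)$ then has all its
$2$-torsion rational. By descent \cite[\S C.1]{HS}, its rank $\rho$ over $\Q$ is
$O(1+\omega)$, where $\omega$ is the number of primes dividing the leading
coefficient or the discriminant of $f$. Hence for each fixed $c\geq1$ we have
\begin{equation}\label{eq:rank}
c^{\rho}\ll Z^\eps.
\end{equation}

We begin with Theorem~\ref{thm:squares}. Until its proof is complete, the
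letters $N,\alpha,a,q$ do not have their previous meaning. In the next two
lemmas $A\geq B\geq1$, $M=AB$, and $\lambda(x,y)=ux+vy$ with $(u,v)=1$. Further,
$\cZ$ is a set of pairwise linearly independent integer points in the box
$|x|\leq A$, $|y|\leq B$, at which $\lambda$ takes distinct values of the form
$gd^2$, $d\geq 1$, for one fixed positive integer $g$. A linear form
$\ell=\ell_1x+\ell_2y$ is called primitive if $\ell_1,\ell_2$ are coprime
integers, and we put $H(\ell)=\max(A|\ell_1|,B|\ell_2|)$. Let $\cL$ be the set of
primitive forms with $H(\ell)\leq M$, taken up to sign.

\begin{Lem}\label{lem:sieve}
Either $|\cZ|\ll A^\eps M^{1/2}$, or some $\ell\in\cL$ takes only
$O(A^\eps H(\ell)^{1/2})$ values on $\cZ$.
\end{Lem}

\begin{proof}
Fix an integer $j\geq 2/\eps$. Constants may depend on $j$, and we may assume
that $A$ is large. Put $P=\frac12M^{1/(2j)}$, so that $P^2\leq A^\eps$, and let
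$\cP$ be the set of primes in $(P,2P]$. For $\ell\in\cL$ let $\cP(\ell)$ be the
set of $p\in\cP$ dividing $u\ell_2-v\ell_1$. Modulo such a prime, $\ell$ is a
non-zero multiple of $\lambda$. If $\ell\neq\ell'$, each prime in
$\cP(\ell)\cap\cP(\ell')$ therefore divides $\ell_1\ell_2'-\ell_2\ell_1'$, a
non-zero integer of modulus at most $2M<P^{2j+1}$. Thus
\begin{equation}\label{eq:intersect}
|\cP(\ell)\cap\cP(\ell')|\leq 2j.
\end{equation}

Suppose first that $|\cP(\ell)|\geq|\cP|/(4j)$ for some $\ell\in\cL$, and write
$H=H(\ell)$. The values of $\ell$ on $\cZ$ lie in $[-2H,2H]$ and avoid $(p-1)/2$
residue classes modulo each $p\in\cP(\ell)$. By the large sieve
\cite[Theorem~7.14]{IK}, their number is $O(H/G)$, where $G$ is the sum of
$\prod_{p|m}\frac{p-1}{p+1}$ over the squarefree $m\leq H^{1/2}$ composed of
these primes. Let $i$ be the largest integer with $(2P)^i\leq H^{1/2}$. Then
$0\leq i\leq j$, and the products of $i$ primes give
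$G\gg(P/\log P)^i\gg H^{1/2}P^{-2}$. So the second alternative holds.

From now on assume that $|\cP(\ell)|<|\cP|/(4j)$ for all $\ell\in\cL$. Call
$\ell$ heavy if $|\cP(\ell)|>4jP^{1/2}$. There are fewer than $P^{1/2}$ heavy
forms: by \eqref{eq:intersect}, the sets $\cP(\ell)$ belonging to
$k=\lceil P^{1/2}\rceil$ heavy forms would together contain at least
$4jkP^{1/2}-jk(k-1)\geq 3jP$ primes. Let $\ell_0\in\cL$ be the form $y$. We
divide $\cP\setminus\cP(\ell_0)$ into cells. For each heavy $\ell$, the primes
which lie in $\cP(\ell)$, but in $\cP(\ell')$ for no other heavy $\ell'$, form
one cell. Every remaining prime is a cell by itself. All cells have fewer than
$|\cP|/(4j)$ elements, and together they have at least $\frac34|\cP|$. Hence we
can choose disjoint unions of cells $\cP_1,\ldots,\cP_j$, each of size between
$|\cP|/(4j)$ and $|\cP|/(2j)$. A heavy form shares at most $2jP^{1/2}$ primes
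with the other heavy forms. So for every $\ell\in\cL$, heavy or not,
\begin{equation}\label{eq:spread}
|\cP(\ell)\cap\cP_i|\leq 4jP^{1/2}\quad
\text{for all $i$ with at most one exception.}
\end{equation}

Let $\eta_p=\big(\frac gp\big)$ if $p\nmid g$, and $\eta_p=1$ otherwise. Define
\[
f_p(t)=\eta_p\Big(\frac tp\Big)+\mathbf{1}_{p|t}-\frac1p,\qquad
F(t)=\prod_{i=1}^j\Big(\sum_{p\in\cP_i}f_p(t)\Big)^2.
\]
For $z\in\cZ$ we have $f_p(\lambda(z))=1-1/p$, whence
$F(\lambda(z))\gg(P/\log P)^{2j}$. The function $f_p$ has mean zero, and its
Fourier coefficients modulo $p$ are $O(p^{-1/2})$. Since $(f_p+1/p)^2=1$, we have
\[
\Big(\sum_{p\in\cP_i}f_p\Big)^2=\sum_{p\in\cP_i}(1-p^{-2})
-\sum_{p\in\cP_i}\frac2pf_p
+2\sum_{\substack{p,p'\in\cP_i\\ p<p'}}f_pf_{p'}.
\]
Let $\cN$ be the set of squarefree integers composed of at most two primes from
each $\cP_i$. Its elements are at most $M$, and on multiplying out we find
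\[
F(t)=\sum_{n\in\cN}\ \sum_{\substack{a\bmod n\\ (a,n)=1}}\gamma(a,n)e(at/n),
\qquad \gamma(a,n)\ll P^j/n.
\]

Fix a Schwartz function $\phi\geq0$ with $\phi\geq1$ on $[-1,1]$ whose Fourier
transform is supported in $(-1,1)$. By Poisson summation,
\[
\sum_{x,y\in\Z}\phi(x/A)\phi(y/B)e\big(a\lambda(x,y)/n\big)
\]
is $O(M)$ times the number of $(m_1,m_2)\equiv a(u,v)\pmod n$ with $A|m_1|<n$
and $B|m_2|<n$. For $n=1$ only the zero vector occurs. For $n>1$ such a vector
determines $a$, and is non-zero modulo each prime factor of $n$. It therefore
equals $k(\ell_1,\ell_2)$, where $\ell\in\cL$, $n\mid u\ell_2-v\ell_1$ and
$0<|k|<n/H(\ell)$. Since $F\geq 0$, it follows that
\begin{equation}\label{eq:sieve}
|\cZ|\Big(\frac P{\log P}\Big)^{2j}\ll
MP^j\Big(1+\sum_{(n,\ell)}\frac1{H(\ell)}\Big),
\end{equation}
where the sum is over $n\in\cN$ and $\ell\in\cL$ with $n\mid u\ell_2-v\ell_1$
and $H(\ell)<n$.

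The form $\ell_0$ does not occur in this sum, so $H(\ell)\geq A\geq M^{1/2}$.
For $h\geq1$ and $r\leq 2j$, we count the pairs in which
$hM^{1/2}\leq H(\ell)<2hM^{1/2}$ and $n$ has $r$ prime factors. If there is such
a pair, then $h^2<n^2/M\leq n\leq(2P)^r$. So the least integer $r_0\geq0$ with
$(2P)^{r_0}\geq h^2$ satisfies $r_0\leq r$ and $h^2\ll P^{r_0}\ll Ph^2$. The
product $n_0$ of the $r_0$ smallest prime factors of $n$ can be chosen in
$O(P^{r_0})$ ways. Then $(\ell_1,\ell_2)$ lies in a lattice of determinant $n_0$
and in a box of area $16h^2\ll n_0$, which leaves $O(1)$ choices for $\ell$. The
other prime factors of $n$ lie in $\cP(\ell)$, and at most two of them belong to
the exceptional set in \eqref{eq:spread}. They can thus be chosen in
$O(P^{1+(r-r_0)/2})$ ways. Altogether the number of pairs is
\[
\ll P^{1+r_0/2+r/2}\ll P^{3/2}hM^{1/2}.
\]
Hence the sum in \eqref{eq:sieve} is $O(P^{3/2}\log M)$. As
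$P^j\asymp M^{1/2}$, we obtain $|\cZ|\ll P^2M^{1/2}$.
\end{proof}

The next lemma is a gap principle of the kind used in \cite{BZ}. The point is
that it treats all lines with a given direction together.

\begin{Lem}\label{lem:gap}
There is an absolute constant $C_0$ with the following property. Suppose that
$A\geq2$ and $R=\max(|u|,|v|)\geq A^{C_0}$. Let $\ell\in\cL$ and
$w=(\ell_2,-\ell_1)$, and let $0<n_1<n_2<n_3$ be integers. Then there are
$O(A^\eps)$ pairs $(z,k)$, with $z\in\cZ$ and $k$ a positive integer, such that
$\ell(z)\neq0$ and $z+n_ikw\in\cZ$ for $i=1,2,3$.
\end{Lem}

\begin{proof}
We have $|\ell_1|,|\ell_2|\leq A$, and may assume $n_3,k\leq 2A$. As
$R>4A^2$, the form $\lambda$ does not vanish at any non-zero integer point with
coordinates of modulus at most $4A^2$. In particular $b=\lambda(w)\neq0$. For a
pair $(z,k)$ with $z=(x,y)$, put $a=\lambda(z)$ and $s=kb/a$. Different pairs
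give different $s$, because $s=s'$ implies $\lambda(kz'-k'z)=0$, hence
$kz'=k'z$, and hence $z=z'$. The identities $\ell_1a+yb=u\ell(z)$ and
$\ell_2a-xb=v\ell(z)$ show that
\begin{equation}\label{eq:ab}
(a,b)\leq|\ell(z)|\leq 2A^2,\qquad R\leq A(|a|+|b|).
\end{equation}

Each number $1+n_is=\lambda(z+n_ikw)/\lambda(z)$ is a non-zero rational square,
so $\prod_i(1+n_is)=t^2$ for a rational $t>0$. With $n=n_1n_2n_3$, the point
$U=(ns,nt)$ lies on the elliptic curve
\[
\mathcal{C}:\quad Y^2=(X+n_1n_2)(X+n_1n_3)(X+n_2n_3).
\]
For two such points the addition law gives
\begin{equation}\label{eq:add}
X(U-U')=\Big(\frac{t+t'}{s-s'}\Big)^2-(n_1n_2+n_1n_3+n_2n_3)-n(s+s').
\end{equation}
Let $h$ be the logarithmic height on $\Q$. We claim that among any three of our
points there are two with
\begin{equation}\label{eq:far}
h(X(U-U'))\geq\tfrac13\log R-O(\log A).
\end{equation}

If $|b|\leq R^{1/2}$, then \eqref{eq:ab} gives $|a|\geq R/(2A)$. Thus
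$|s|\leq4A^2R^{-1/2}$ and $t\geq\frac12$ for all our points. By \eqref{eq:add}
we get $|X(U-U')|\gg RA^{-4}$, which implies \eqref{eq:far}.

If $|b|>R^{1/2}$, let $m$ be the greatest common divisor of the numerators of the
three values of $s$. By \eqref{eq:ab}, $m\geq R^{1/2}(2A^2)^{-3}$. Let
$p^\kappa\,\|\,m$ with $\kappa\geq1$. The three values of $t$ satisfy
$t^2\equiv1\pmod p$, so they are congruent to $\pm1$ modulo $p$, and modulo $4$
if $p=2$. For two of them the sign is the same, and then
$\ord_p(t+t')=\ord_p2$, while $\ord_p(s-s')\geq\kappa$. For this pair the
denominator of \eqref{eq:add} is divisible by $p^{2(\kappa-\ord_p2)}$. The
product of the denominators belonging to the three pairs is therefore at least
$m^2/4$, and \eqref{eq:far} follows again.

Normalize the canonical height on $\mathcal{C}$ so that $\hat h-h\circ X$ is
bounded. This difference is then $O(\log A)$, see \cite{Silverman}. If $C_0$ is
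large, all our points satisfy $\hat h(U)\leq2\log R$, and \eqref{eq:far} implies
$\hat h(U-U')\geq\frac14\log R$. Now $\hat h^{1/2}$ is a Euclidean norm on
$\mathcal{C}(\Q)\otimes\mathbb{R}$, whose dimension is the rank $\rho$. The ball
of radius $(2\log R)^{1/2}$ can be covered by $16^\rho$ balls of radius
$\frac15(\log R)^{1/2}$, and at most two of our points have their image in any
one of these. The lemma now follows from \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:squares}$]
We first show that every set $\cZ$ as above satisfies
\begin{equation}\label{eq:Z}
|\cZ|\ll A^{3/5+\eps}B^{2/5}.
\end{equation}
We may assume $A\geq2$. Note that $M^{1/2}\leq A^{3/5}B^{2/5}$. If
$\max(|u|,|v|)<A^{C_0}$, we use the divisor argument of \cite[Lemma~1]{SP}. For
distinct $z,z'\in\cZ$, the difference $\lambda(z-z')=g(d-d')(d+d')$ takes $O(M)$
values, each of them $O(A^\eps)$ times. So $|\cZ|^2\ll A^\eps M$.

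Otherwise Lemma~\ref{lem:gap} applies. By Lemma~\ref{lem:sieve} we may assume
that some $\ell\in\cL$ takes $\nu\ll A^\eps H^{1/2}$ values on $\cZ$, where
$B\leq H=H(\ell)\leq M$. Remove from $\cZ$ the point with $\ell(z)=0$, if there
is one, and put $K=|\cZ|/(6\nu)$. If $K<1$, we are done. For each integer
$k\in(K/2,K]$, the set $\cZ$ meets at most $k\nu\leq|\cZ|/6$ cosets of $\Z kw$.
Hence for at least half of the $z\in\cZ$ there are integers $0<n_1<n_2<n_3$ with
$z+n_ikw\in\cZ$. As these points lie in the box, $n_3kH\leq2M$. Summing over $k$
and applying Lemma~\ref{lem:gap} to each triple $(n_1,n_2,n_3)$, we obtain
\[
|\cZ|K\ll A^\eps\Big(\frac M{HK}\Big)^3.
\]
Thus $|\cZ|^5\ll A^\eps\nu^4M^3H^{-3}\ll A^{5\eps}M^3B^{-1}$, which is
\eqref{eq:Z}.

Now let $u,v$ be arbitrary integers, not both zero. Let $\lambda$ be the form
$ux+vy$ divided by $(u,v)$, and let $g$ be the squarefree integer for which
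$(u,v)/g$ is a square. For each non-zero square in the progression choose a point
$(x,y)$ representing it, and write this point as $k^2z$, where the greatest common
divisor of the coordinates of $z$ is squarefree. Then $\lambda(z)$ has the form
$gd^2$. Two proportional points $z$ of this kind are equal, since their ratio is
both a square and a quotient of squarefree numbers. So for $k^2\leq B$ we can
apply \eqref{eq:Z} with $A/k^2$ and $B/k^2$, and find
$O(A^{3/5+\eps}B^{2/5}k^{-2})$ points. For $B<k^2\leq A$ we have $y=0$, and there
is at most one point. Summation over $k$ completes the proof.
\end{proof}

We return to $S(\alpha)$, and assume \eqref{eq:approx}. Our theorems are trivial
for bounded $N$, so let $N$ be large. Put
\[
L=\log N,\qquad \sigma=2\big(N^{1/2}q^{-1}+qN^{-1/2}\big).
\]
Let $\Gamma$ be the lattice of determinant $1$ consisting of the points
\[
z=\big(nN^{-1/2},\,(\alpha n-b)N^{1/2}\big),\qquad n,b\in\Z.
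\]
We write $n=n(z)$ and $b=b(z)$, and denote the Euclidean length by $|z|$. If
$z\neq0$ and $|n|<q/2$, then $|\alpha n-b|\geq1/(2q)$ by \eqref{eq:approx}.
Therefore
\begin{equation}\label{eq:short}
|z|\geq\sigma^{-1}\qquad(z\in\Gamma,\ z\neq0).
\end{equation}
Choose a reduced basis $\mathbf{e}_1,\mathbf{e}_2$ of $\Gamma$, and put
$\tau=|\mathbf{e}_1|$. Then $\sigma^{-1}\leq\tau\leq\sqrt2$ and
$|\mathbf{e}_2|\leq2/\tau$. By Cramer's rule,
\begin{equation}\label{eq:coord}
z=x\mathbf{e}_1+y\mathbf{e}_2\quad\text{implies}\quad
|x|\leq2|z|/\tau,\quad|y|\leq\tau|z|.
\end{equation}
In particular, for $X\geq\sigma$ there are $O(X^2)$ points of $\Gamma$ with
$|z|\leq X$.

Let $\cA$ be the set of $z\in\Gamma$ for which $n(z)$ is a positive square,
$-\frac12\leq\alpha n(z)-b(z)<\frac12$, and the greatest common divisor
$(n(z),b(z))$ is squarefree. Distinct elements of $\cA$ have distinct values
$n(z)$, and as before they are linearly independent. For $d\leq N^{1/2}$, let
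$z_d\in\Gamma$ be given by $n=d^2$ and $-\frac12\leq\alpha d^2-b<\frac12$. Then
$|z_d|\leq2N^{1/2}$, and $z_d=k^2z$ with an integer $k\geq1$ and $z\in\cA$. We have
\[
|S(\alpha)|=\Big|\sum_{d\leq\sqrt N}\mu(d)\sum_{m\leq N/d^2}e(\alpha d^2m)\Big|
\leq\sum_{d\leq\sqrt N}\min\Big(\frac N{d^2},\frac1{\|\alpha d^2\|}\Big)
\ll\sum_{d\leq\sqrt N}\frac{N^{1/2}}{|z_d|}.
\]
Since $\sum k^{-2}$ converges, it follows that
\begin{equation}\label{eq:reduce}
S(\alpha)\ll N^{1/2}\sum_{z\in\cA,\ |z|\leq2\sqrt N}\frac1{|z|}.
\end{equation}

To count the long vectors in this sum we need a bound for a quadratic congruence
which does not involve the number of divisors of the modulus. Its proof is a
variant of the Plotkin bound from coding theory, as used for divisors in residue
classes by Lenstra \cite{Lenstra}.

\begin{Lem}\label{lem:cong}
Let $D,E\geq1$, and let $x,y$ be integers with $|y|>2DE$. Consider the integer
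solutions $(d,t,b)$ of
\[
t^2+xd^2=yb,\qquad1\leq d\leq D,\quad1\leq t\leq E,
\]
such that $\ord_pt\leq\ord_pb$ for all primes $p\mid y$. The ratio $t/d$ takes
\[
\ll\big(1+D^2E^2/|y|\big)^\eps\log|y|
\]
values on these solutions.
\end{Lem}

\begin{proof}
Choose one solution for each ratio. For each prime $p$ dividing $y$, say
$p^\kappa\,\|\,y$, fix a root $\xi$ of $\xi^2=-x$ in an algebraic closure of
$\Q_p$. The two numbers $t\pm\xi d$ have sum $2t$ and product $yb$. So one of them
has valuation at most $\ord_p(2t)$, and the other has valuation at least
$\kappa-\ord_p2$. We attach to the solution a sign at $p$ for which the latter
bound holds. If two solutions have the same sign at $p$, then $p^\kappa$ divides
\[
\Delta=2(td'-t'd)=2\big((t\pm\xi d)d'-(t'\pm\xi d')d\big).
\]
For different solutions we have $0<|\Delta|\leq2DE$.

Put $Z=8D^2E^2/|y|$. Starting from $m=1$, multiply $m$ by the prime powers
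$p^\kappa\,\|\,y$ one at a time, until $m\geq Z$ or $m=|y|$. The number
$\omega(m)$ of prime factors satisfies $2^{\omega(m)}\ll(1+Z)^\eps$. So it is
enough to show that $r$ solutions with the same signs at all $p\mid m$ can exist
only if $r\ll\log|y|$. Let $r\geq2$. Then $m\leq2DE<|y|$, and so $m\geq Z$. At
each of the other primes dividing $y$, at least $r(r-2)/4$ of the $r(r-1)/2$
pairs of solutions have equal signs. Multiplying $\Delta$ over all pairs gives
\[
m^{r(r-1)/2}(|y|/m)^{r(r-2)/4}\leq(2DE)^{r(r-1)/2}.
\]
This means $m^r\leq|y|(Z/2)^{r-1}$, whence $2^{r-1}\leq|y|$.
\end{proof}

Let $V(T)$ be the number of $z\in\cA$ with $T/2<|z|\leq T$.

\begin{Lem}\label{lem:long}
For $(\sigma L)^{100}\leq T\leq4N^{1/2}$ we have
\[
V(T)\ll T^{99/100}+T^{3/2}N^{-1/4}.
\]
\end{Lem}

\begin{proof}
Put $D=N^{1/4}T^{1/2}$ and $\delta=TN^{-1/2}$. Each $z$ counted by $V(T)$ has
$n(z)=d^2$ with $d\leq D$ and $\|\alpha d^2\|\leq\delta$. Note that
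$\sigma,L\leq T^{1/100}$.

Suppose first that $T\geq N^{2/5}$. The Fej\'er kernel gives
\[
V(T)\ll\delta D+\delta\sum_{1\leq h\leq1/\delta}
\Big|\sum_{d\leq D}e(h\alpha d^2)\Big|.
\]
For each $h$ choose coprime $r,s$ with $1\leq r\leq2\sigma N^{1/2}$ and
$|rh\alpha-s|\leq(2\sigma N^{1/2})^{-1}$. Applying \eqref{eq:short} with $n=rh$
and $b=s$, we get $r\geq N^{1/2}/(2\sigma h)\geq N^{2/5}/(2\sigma)$. Since
$D\geq N^{9/20}$, the inner sum is
$\ll D^{1+\eps}\sigma^{1/2}N^{-1/5}\ll\delta D$ by \eqref{eq:weyl}. Hence
$V(T)\ll\delta D=T^{3/2}N^{-1/4}$.

Now let $T<N^{2/5}$, and put $\zeta=T^{-1/20}$ and $E=\zeta^{1/2}T$. Write a
vector counted by $V(T)$ as $z=cz_0$, where $c$ is a positive integer and $z_0$
is primitive in $\Gamma$. If $c>T^{3/4}$, then $|z_0|<T^{1/4}$, and there are
$O(T^{1/2})$ such $z$. We fix $z$ with $c\leq T^{3/4}$ and construct many
comparatively short $w\in\Gamma$ for which $\det(z,w)$ is a square.

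Let $\perp$ denote the rotation $(z_1,z_2)\mapsto(-z_2,z_1)$. Choose
$w_0\in\Gamma$ with $\det(z_0,w_0)=1$, so that
$w_0=\theta z_0+|z_0|^{-2}z_0^\perp$ for some real $\theta$. For a prime
$p\in(E/(2c),E/c]$ and an integer $k$ put
\[
w=cp^2w_0+kz_0=\beta z+\gamma z^\perp,\qquad
\beta=\frac{cp^2\theta+k}c,\quad\gamma=\frac{(cp)^2}{|z|^2}.
\]
Then $\det(z,w)=(cp)^2$ and $\zeta/4\leq\gamma\leq4\zeta$. Write $z=(z_1,z_2)$,
where $z_1>0$. Let $I=[\zeta,2\zeta]$ if $z_2\leq0$, and $I=[-2\zeta,-\zeta]$
otherwise. Call $(p,k)$ good if $\beta\in I$ and $p\nmid kn(z_0)$. For a good
pair, the two terms of the first coordinate $\beta z_1-\gamma z_2$ of $w$ do not
have opposite signs. Hence
\begin{equation}\label{eq:w}
|w|\leq6\zeta T,\qquad|n(w)|\geq\tfrac18\zeta TN^{1/2},\qquad p\nmid n(w).
\end{equation}

We claim that there are $\gg\zeta E/\log T$ good pairs. There are
$\gg E/(c\log T)$ primes in our range, where $E/c\geq T^{9/40}$, and only $O(L)$
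of them divide $n(z_0)$. If $c\zeta\geq2$, each of the others admits
$\gg c\zeta$ values of $k$, which proves the claim in this case.

Let $c\zeta<2$, so that $|z_0|\geq\zeta T/4$ and $E/c\gg T^{37/40}$. For
$1\leq h\leq\zeta^{-2}$ choose coprime $r,s$ with $1\leq r\leq2\sigma|z_0|$ and
$|rhc\theta-s|\leq(2\sigma|z_0|)^{-1}$. The vector $rhcw_0-sz_0$ is non-zero and
has length at most $(2\sigma)^{-1}+rhc/|z_0|$. By \eqref{eq:short} we therefore
have $\zeta^4T/\sigma\ll r\ll\sigma T$. Now \eqref{eq:ghosh} and partial summation
give
\[
\sum_{E/(2c)<p\leq E/c}e(hc\theta p^2)\ll(E/c)\,T^{-37/320+\eps}
\ll(E/c)\,\zeta^2.
\]
By the Erd\H{o}s--Tur\'an inequality, the numbers $cp^2\theta$ have discrepancy
$O(\zeta^2(\log T)^2)$ modulo $1$. Since $cI$ has length $c\zeta\geq\zeta$, there
are $\gg\zeta E/\log T$ pairs $(p,k)$ with $\beta\in I$. Of these, $O(L)$ have
$p\mid n(z_0)$. If $p\mid k$, then $w/p$ is a point of $\Gamma$ of length at most
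$24/\zeta$. This point determines $(p,k)$, because $\det(z,w/p)=c^2p$, so there
are $O(\zeta^{-2})$ such pairs. As $\zeta E=T^{37/40}$, the claim follows.

Different good pairs give different $w$. Conversely, fix one of the
$O(\zeta^2T^2)$ vectors $w$ which can occur, and put $y=n(w)$, $x=b(w)$. If $w$
arises from $z$, with $n(z)=d^2$ and $b(z)=b$, then $t=cp\leq E$ satisfies
\[
t^2=\det(z,w)=yb-xd^2.
\]
Since $c\mid b$ and $p\nmid y$, the condition on valuations in
Lemma~\ref{lem:cong} holds. The ratio $t/d$ determines $b/d^2$, and hence $z$.
By \eqref{eq:w},
\[
|y|\leq N,\qquad\frac{|y|}{DE}\gg N^{1/4}T^{-21/40}\geq N^{1/25},\qquad
\frac{D^2E^2}{|y|}\leq8T^2.
\]
So Lemma~\ref{lem:cong} shows that $w$ arises from $O(T^\eps L)$ vectors $z$.
Comparing the two counts, we obtain
\[
V(T)\ll T^{1/2}+\frac{\zeta^2T^{2+\eps}L\log T}{\zeta E}
\ll T^{39/40+2\eps}L\ll T^{99/100}.\qedhere
\]
\end{proof}

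\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Split the sum in \eqref{eq:reduce} into ranges $T/2<|z|\leq T$, where
$T\leq 4N^{1/2}$ runs over integral powers of $2$. By Lemma~\ref{lem:long}, the
ranges with $T\geq(\sigma L)^{100}$ contribute
\[
\ll\sum_T\big(T^{-1/100}+T^{1/2}N^{-1/4}\big)\ll1.
\]
Therefore
\begin{equation}\label{eq:core}
S(\alpha)\ll N^{1/2}\Big(1+\sum_{z\in\cA,\ |z|\leq(\sigma L)^{100}}\frac1{|z|}\Big).
\end{equation}
By \eqref{eq:coord}, all $z\in\Gamma$ with $|z|<1/\tau$ are multiples of
$\mathbf{e}_1$. At most one of them lies in $\cA$, and by \eqref{eq:short} it
contributes at most $\sigma$. For $T\geq1/\tau$ we apply
Theorem~\ref{thm:squares} with $u=n(\mathbf{e}_1)$, $v=n(\mathbf{e}_2)$,
$A=2T/\tau$ and $B=T\tau$. This gives $V(T)\ll\sigma^{1/5}T(\sigma T)^\eps$. As
$\eps$ is arbitrary, the sum in \eqref{eq:core} is
\[
\ll\sigma+\sigma^{1/2}L^{\eps/2}\ll\sigma+L^\eps.
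\]
Since $\sigma N^{1/2}=2(N/q+q)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:minor}$]
Dirichlet's theorem provides coprime $a,q$ with $1\leq q\leq N/Q$ and
$|q\alpha-a|\leq Q/N$. On $\mathfrak{m}(Q)$ this forces $q>Q$, so
Theorem~\ref{thm:main} gives the upper bound. For the lower bound we may assume
$Q<N^{1/2}/2$. Choose a prime $p$ with $Q<p^2\leq4Q$. All fractions $b/p^2$ with
$p\nmid b$ lie in $\mathfrak{m}(Q)$. Evaluating the Ramanujan sum, we find
\[
\Big|\sum_{b\bmod p^2,\ p\nmid b}S(b/p^2)\Big|
=p\sum_{n\leq N,\ p|n}\mu^2(n)\gg N.
\]
Hence $|S(b/p^2)|\gg N/Q$ for at least one such $b$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:except}$]
Let $\cE$ be the set of $q$ for which there exist an integer $v$ coprime to $q$
and six pairwise linearly independent vectors $(x_i,y_i)\in\Z^2$ with
$|x_i|,|y_i|\leq(\log q)^{202}$, such that all the numbers $qx_i+vy_i$ are
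squares. For such $q$, the curve
\begin{equation}\label{eq:genus2}
Y^2=\prod_{i=1}^6(x_i+y_iX)
\end{equation}
has a rational point with $X=v/q$, and this point determines $q$. The polynomial
on the right has degree $5$ or $6$ and simple roots, so the curve has genus $2$.
By a theorem of Dimitrov, Gao and Habegger \cite[Theorem~1.1]{DGH}, a smooth
projective curve of genus $2$ over $\Q$ has at most $c^{1+\rho}$ rational points,
where $c$ is absolute and $\rho$ is the rank of its Jacobian. By \eqref{eq:rank},
the curves \eqref{eq:genus2} with $|x_i|,|y_i|\leq Z$ have $O(Z^{13})$ rational
points in total. This gives the required bound for the counting function of
$\cE$, with $C=13\cdot202$.

Now assume \eqref{eq:approx} with $q\notin\cE$. If $\sigma>L$, then
\eqref{eq:clean} follows from Theorem~\ref{thm:main} with $\eps=1$. So let
$\sigma\leq L$, in which case $\log q\geq L/3$. The vector $\mathbf{f}\in\Gamma$
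with $n(\mathbf{f})=q$ and $b(\mathbf{f})=a$ is primitive, and
$\sigma^{-1}\leq|\mathbf{f}|\leq\sigma$. Extend it to a basis by a vector
$\mathbf{f}'$ with $|\mathbf{f}'|\leq|\mathbf{f}|/2+1/|\mathbf{f}|\leq2\sigma$.
Then $v=n(\mathbf{f}')$ is coprime to $q$. If $z=x\mathbf{f}+y\mathbf{f}'$ occurs
in \eqref{eq:core}, then $n(z)=qx+vy$ is a square, and by Cramer's rule
\[
|x|,|y|\leq2L^{201}\leq(\log q)^{202}.
\]
As $q\notin\cE$, the sum in \eqref{eq:core} has at most five terms, each at most
$\sigma$. Hence $S(\alpha)\ll\sigma N^{1/2}$, which is \eqref{eq:clean}.
\end{proof}

Finally, suppose it were known that every affine rational point on a curve
\eqref{eq:genus2} with $|x_i|,|y_i|\leq Z$ satisfies $h(X)\ll Z^{1/203}$. This is
far weaker than the bound $O(\log 2Z)$ in the usual effective form of Mordell's
conjecture. Each $q\in\cE$ would then satisfy $\log q\ll(\log q)^{202/203}$, so
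$\cE$ would be finite. Since \eqref{eq:clean} is trivial for bounded $q$, it would
hold without exception.

\end{document}
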